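\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{convention*}{Standing assumption}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bb}{\mathbf}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bra}[1]{\left(#1\right)}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ip}[2]{\left\langle #1,\, #2 \right\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Short proofs for consecutive sums in permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Konieczny proved that a random permutation of $1,2,\dots,n$ has, with high
probability, $((1+e^{-2})/4+o(1))n^2$ distinct sums of consecutive terms. We give
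a short, self-contained proof, with a power saving in the error term. It uses a
telescoping identity, transpositions of two entries, and variance estimates. We
also give short proofs of his bounds on the largest possible number of such sums,
with slightly better constants on both sides.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $a=(a_i)_{i=1}^n$ belong to the set $\Sym([n])$ of permutations of
$[n]=\{1,\dots,n\}$, and let $p_k=a_1+\dots+a_k$ for $0\le k\le n$. The sums of
consecutive terms of $a$ form the set
\[
S(a)=\{p_k-p_j \ :\ 0\le j<k\le n\}\subset[N],\qquad N:=\binom{n+1}{2}.
\]
Erd\H{o}s and Harzheim noticed that $\abs{S(a)}=o(n^2)$ when $a$ is the identity,
and Erd\H{o}s \cite{Erdos} asked whether this holds for every permutation. It does
not, as follows from a construction of Hegyv\'ari \cite{Hegyvari}. Konieczny
\cite[Theorem 1.3]{Konieczny} showed that in fact almost every permutation is a
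counterexample, and he determined the typical size of $S(a)$. Our main purpose is
to give a simple proof of his theorem, which we obtain in the following
quantitative form.

\begin{theorem}\label{thm:random}
Let $\bb a$ be a uniformly random element of $\Sym([n])$, and let
$c=(1+e^{-2})/4$. Then
\begin{equation}\label{eq:main}
\EE\,\big|\abs{S(\bb a)}-cn^2\big|=O\big(n^{2-1/44}\big).
\end{equation}
In particular, $\PP\bra{\big|\abs{S(\bb a)}-cn^2\big|>\delta n^2}=o(1)$ for every
fixed $\delta>0$.
\end{theorem}

\subsection{}
Konieczny \cite[Theorem 1.2]{Konieczny} also proved that $\max_a\abs{S(a)}/n^2$
lies, up to $o(1)$, between $3/2-2/\sqrt e=0.2869\dots$ and
$1/4+\pi/16=0.4463\dots$. His lower bound comes from a random construction and his
upper bound from a variational problem. An explicit permutation and a
trigonometric inequality give a little more.

\begin{theorem}\label{thm:max}
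We have
\[
c_1n^2-O(n)\le\max_{a\in\Sym([n])}\abs{S(a)}\le c_2n^2+O(n),
\]
where $c_1=\frac7{24}=0.2916\dots$ and
$c_2=\frac12+\frac1{18}\sin\frac92=0.4456\dots$.
\end{theorem}

Theorem \ref{thm:random} is proved in Sections \ref{sec:average} and
\ref{sec:second}, and the two halves of Theorem \ref{thm:max} in Sections
\ref{sec:lower} and \ref{sec:upper}. No result from the cited papers is assumed.

\subsection{}
The only earlier proof of the asymptotic formula in Theorem \ref{thm:random} that
we know of is the original one \cite[Sections 2 and 3]{Konieczny}. It uses
inclusion--exclusion to find the probability that one or two given integers are
missing from $S(\bb a)$. This requires joint probabilities of arbitrarily many
representations, pointwise estimates for the distribution of sums sampled from a
random set, and a classification by labelled graphs of the ways in which
representations can share endpoints.

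We need none of these. We reveal the entries from left to right, and show that the
sums ending at position $k$ sample fairly any bounded function that was known
somewhat before time $k$ (Proposition \ref{prop:fair}). This is a statement about
first moments. The test function is arbitrary, so it can record which sums have
already occurred, and we never have to examine how they occurred. For the same
reason, this one statement gives both the mean and the concentration.

\subsection{}
Several ideas are borrowed. From \cite{Konieczny} we take the use of a short block
of unrevealed entries to smooth out the partial sums, the bounding of crude errors
by revealing a single entry, and the pairing of $x$ with $n+1-x$ in the lower
bound. The proof of Lemma \ref{lem:shift} is an instance of the exchangeable pair
argument of R\"ollin and Ross \cite[Theorem 3.6]{RollinRoss}. The identity
\eqref{eq:telescope} replaces the factors of a product one at a time, as in
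Lindeberg's method. The upper bound adapts the argument of R\'edei and R\'enyi
\cite{RedeiRenyi} and Leech \cite{Leech} for difference bases; see also
\cite{BernshteynTait}. For related recent work on consecutive sums of increasing
sequences, see Beker \cite{Beker} and Hegyv\'ari, Pach and Tang \cite{HPT}.

\subsection*{Notation}
All implied constants are absolute, and $n$ is assumed to be large. As in
\cite{Konieczny}, random objects are printed in bold. Intervals are intervals of
integers, and $1_A$ is the indicator function of $A$. For functions $f,g$ on
$\ZZ$, with $g$ finitely supported, we write $\ip fg=\sum_sf(s)g(s)$.

\section{Average number of sums}\label{sec:average}

\subsection{}
In this section and the next, $\bb a$ is a uniformly random permutation of $[n]$
with partial sums $\bb p_k$, and $\mu=(n+1)/2$ is the mean of an entry.

\begin{convention*}
We put $K=\floor{n^{1/22}}$ and $m=K^9$, and we let $J$ be the set of integers $k$
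with $m\le k\le n-n/K$.
\end{convention*}

The sums that end at position $k$, and those that end no later than position $k$,
form the sets
\[
\bb R_k=\{\bb p_k-\bb p_j\ :\ 0\le j<k\},\qquad
\bb D_k=\bb R_1\cup\dots\cup\bb R_k.
\]
Thus $\bb R_0=\bb D_0=\emptyset$ and $\bb D_n=S(\bb a)$. The $k$ elements of
$\bb R_k$ are spaced $\mu$ apart on average, so we compare $1_{\bb R_k}$ with a
constant density. Define functions on $\ZZ$ by
\[
\rho_k=\mu^{-1}1_{(0,k\mu]},\qquad
\bb g_k=1_{\bb R_k}-\rho_k,\qquad
w_k=\prod_{k<l\le n}(1-\rho_l).
\]
Both $1_{\bb R_k}$ and $\rho_k$ are non-negative with total mass at most $n$, so
\begin{equation}\label{eq:trivial}
\abs{\ip f{\bb g_k}}\le n\qquad\text{for every } f\colon\ZZ\to[0,1].
\end{equation}
The first proposition expresses the deviation of $\abs{S(\bb a)}$ from $cn^2$ in
terms of the variables
\[
\bb X_k=\ip{w_k(1-1_{\bb D_{k-m}})}{\bb g_k}\qquad(k\in J).
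\]
The second shows that variables of this shape have small mean.

\begin{proposition}\label{prop:decomposition}
We have
\[
\EE\,\Big|\abs{S(\bb a)}-cn^2-\sum_{k\in J}\bb X_k\Big|=O(n^2/K).
\]
\end{proposition}

\begin{proposition}\label{prop:fair}
Let $k\in J$, and let $\bb f\colon\ZZ\to[-1,1]$ be a random function determined by
$\bb a_1,\dots,\bb a_{k-m}$. Then
\[
\EE\ip{\bb f}{\bb g_k}=O(n/K).
\]
\end{proposition}

Together they give $\EE\abs{S(\bb a)}=cn^2+O(n^2/K)$. We now prove them in turn.

\subsection{}
The constant $c$ comes from the deterministic product $w_0$.

\begin{proof}[Proof of Proposition \ref{prop:decomposition}]
Since $w_{k-1}=w_k(1-\rho_k)$ and
$1-1_{\bb D_k}=(1-1_{\bb D_{k-1}})(1-1_{\bb R_k})$, we have
\[
w_{k-1}(1-1_{\bb D_{k-1}})-w_k(1-1_{\bb D_k})=w_k(1-1_{\bb D_{k-1}})\,\bb g_k.
\]
Summing over $k\in[n]$ and over the argument $s\in[N]$ gives
\begin{equation}\label{eq:telescope}
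\abs{S(\bb a)}=\sum_{s=1}^N\big(1-w_0(s)\big)
+\sum_{k=1}^n\ip{w_k(1-1_{\bb D_{k-1}})}{\bb g_k}.
\end{equation}
If $s=\sigma N\in[N]$, then $\rho_l(s)\ne0$ exactly when $l\ge\sigma n$. Hence
\[
w_0(s)=(1-1/\mu)^{(1-\sigma)n+O(1)}=e^{-2(1-\sigma)}+O(1/n),
\]
and the first sum in \eqref{eq:telescope} equals
\[
N\int_0^1\big(1-e^{-2(1-\sigma)}\big)\,d\sigma+O(n)=cn^2+O(n).
\]

In the second sum, the $O(n/K)$ terms with $k\notin J$ contribute $O(n^2/K)$, by
\eqref{eq:trivial}. For $k\in J$, the $k$-th term differs from $\bb X_k$ by at
most
\begin{equation}\label{eq:recent}
\sum_{s\in\bb D_{k-1}\setminus\bb D_{k-m}}\big(1_{\bb R_k}(s)+1/\mu\big).
\end{equation}
Condition on $\bb a_1,\dots,\bb a_{k-1}$. This fixes the range of summation, which
has at most $mn$ elements, and leaves $\bb a_k$ uniform among more than $n/K$
values. We have $s\in\bb R_k$ exactly when $\bb a_k$ is one of the numbers
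$s-\bb p_{k-1}+\bb p_j$ with $0\le j<k$. If $t$ of these numbers lie in $[n]$,
then the $t-1$ gaps between them are distinct entries of $\bb a$, so
$\binom t2<n$ and $t=O(\sqrt n)$. Thus each $s$ lies in $\bb R_k$ with conditional
probability $O(K/\sqrt n)$. The mean of \eqref{eq:recent} is therefore
$O(mK\sqrt n)$, which is $O(n/K)$ because $K^{11}\le\sqrt n$. Summing over
$k\in J$ completes the proof.
\end{proof}

\subsection{}
Proposition \ref{prop:fair} follows from two lemmas. The first says that the sum
of $m$ new entries is almost invariant in distribution under shifts. It lets us
replace $\bb f$ by a moving average, to which the second lemma applies.

\begin{lemma}\label{lem:shift}
Let $k\in J$ and $\bb y=\bb p_k-\bb p_{k-m}$. Let $\bphi\colon\ZZ\to[-1,1]$ be a
random function determined by $\bb a_1,\dots,\bb a_{k-m}$. Then for every integer
$h$ with $1\le h\le K^3n$,
\[
\EE\,\bphi(\bb y+h)=\EE\,\bphi(\bb y)+O(1/K).
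\]
\end{lemma}

\begin{lemma}\label{lem:smooth}
Let $k\in[n]$. Let $\bb F\colon\ZZ\to[-1,1]$ be a random function, depending on
$\bb a$ in any way, with $\abs{\bb F(s+1)-\bb F(s)}\le2/(K^3n)$ for all $s$. Then
\[
\EE\abs{\ip{\bb F}{\bb g_k}}=O(n/K).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:fair}, assuming Lemmas
\ref{lem:shift} and \ref{lem:smooth}]
Put $H=K^3n$ and $\bphi(x)=\frac1n\sum_{r\in\bb R_{k-m}}\bb f(x+r)$. The set
$\bb R_k$ consists of $\bb y+\bb R_{k-m}$ and $m$ further elements. Hence, for
$0\le h\le H$,
\[
\ip{\bb f(\cdot+h)}{1_{\bb R_k}}=n\,\bphi(\bb y+h)+O(m).
\]
Since $\mu\rho_k$ is the indicator function of an interval, we also have
\[
\ip{\bb f(\cdot+h)}{\rho_k}=\ip{\bb f}{\rho_k}+O(h/\mu).
\]
Both errors are $O(n/K)$, so Lemma \ref{lem:shift} gives
\[
\EE\ip{\bb f}{\bb g_k}=\EE\ip{\bb f(\cdot+h)}{\bb g_k}+O(n/K).
\]
Now average over $h\in[H]$, and apply Lemma \ref{lem:smooth} to
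$\bb F(s)=\frac1H\sum_{h=1}^H\bb f(s+h)$, whose consecutive values differ by at
most $2/H$.
\end{proof}

\subsection{}
Each of the two lemmas comes down to a variance estimate.

\begin{proof}[Proof of Lemma \ref{lem:shift}]
It is enough to obtain the error term $O(K^{-4})$ when $1\le h\le n/2$. Indeed, a
general $h$ is a sum of $O(K^3)$ such steps, and we may apply this case to
translates of $\bphi$.

Consider the $m(n-k)$ pairs of positions $(i,j)$ with $k-m<i\le k<j\le n$. Let
$\bb Z_\pm$ count those with $\bb a_j=\bb a_i\pm h$. Exchanging the entries in
positions $i$ and $j$ preserves the distribution of $\bb a$ and does not affect
$\bphi$. It maps the event $\bb a_j=\bb a_i+h$ bijectively onto the event
$\bb a_j=\bb a_i-h$, and in doing so it increases $\bb y$ by $h$. Summing over the
pairs, we get
\begin{equation}\label{eq:switch}
\EE\big(\bb Z_+\,\bphi(\bb y+h)\big)=\EE\big(\bb Z_-\,\bphi(\bb y)\big).
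\end{equation}

For either sign, a given pair is counted with probability
$\alpha=\frac{n-h}{n(n-1)}\ge\frac1{2n}$. So $\bb Z_+$ and $\bb Z_-$ have the same
mean $\lambda=m(n-k)\alpha$, and $K^8/2\le\lambda\le m\le n$. Two different pairs
that share a position are never both counted. Two disjoint pairs are both counted
with probability at most
\[
\frac{(n-h)^2}{n(n-1)(n-2)(n-3)}=\big(1+O(1/n)\big)\alpha^2.
\]
Hence $\Var\bb Z_\pm\le\lambda+O(\lambda^2/n)=O(\lambda)$. Replacing $\bb Z_\pm$
by $\lambda$ in \eqref{eq:switch}, we conclude that
\[
\abs{\EE\,\bphi(\bb y+h)-\EE\,\bphi(\bb y)}
\le\frac{\EE\abs{\bb Z_+-\lambda}+\EE\abs{\bb Z_--\lambda}}{\lambda}
=O(\lambda^{-1/2})=O(K^{-4}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
Each entry of $\bb a$ has variance $(n^2-1)/12\le\mu^2$, and two different entries
have covariance $-(n+1)/12<0$. So the sum $\bb x$ of the entries in any $t$ fixed
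positions satisfies
\begin{equation}\label{eq:lln}
\EE\abs{t-\bb x/\mu}\le\sqrt t.
\end{equation}
Replacing $\rho_k$ by $\mu^{-1}1_{(0,\bb p_k]}$ changes $\ip{\bb F}{\bb g_k}$ by
at most $\abs{k-\bb p_k/\mu}+1$, which has mean $O(\sqrt n)$ by \eqref{eq:lln}. It
therefore suffices to bound the sum of $\bb F(s)(1_{\bb R_k}(s)-1/\mu)$ over
$s\in(0,\bb p_k]$.

In increasing order, the elements of $\bb R_k$ are
$\bb a_k,\ \bb a_k+\bb a_{k-1},\ \dots,\ \bb p_k$. Cut $(0,\bb p_k]$ after every
$K^2$-th of them. Each of the resulting $\lceil k/K^2\rceil$ intervals $\bb I$
contains a non-random number $t\le K^2$ of elements of $\bb R_k$, and
$\abs{\bb I}$ is the sum of the entries in $t$ fixed positions. In particular
$\abs{\bb I}\le K^2n$, so $\bb F$ varies by at most $2/K$ on $\bb I$. Comparing
$\bb F$ with its value at one point of $\bb I$ gives
\[
\Big|\sum_{s\in\bb I}\bb F(s)\Big(1_{\bb R_k}(s)-\frac1\mu\Big)\Big|
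\le\Big|t-\frac{\abs{\bb I}}\mu\Big|+\frac2K\Big(t+\frac{\abs{\bb I}}\mu\Big)
\le\Big|t-\frac{\abs{\bb I}}\mu\Big|+6K.
\]
By \eqref{eq:lln} this has mean at most $7K$, and $7K\lceil k/K^2\rceil=O(n/K)$.
\end{proof}

\section{Second moment}\label{sec:second}

\subsection{}
For concentration we use Proposition \ref{prop:fair} again, this time with an
earlier variable $\bb X_j$ as a factor of the test function.

\begin{proof}[Proof of Theorem \ref{thm:random}]
The variable $\bb X_j$ is determined by $\bb a_1,\dots,\bb a_j$, and
$\abs{\bb X_j}\le n$ by \eqref{eq:trivial}. So for $j,k\in J$ with $j\le k-m$ we
may apply Proposition \ref{prop:fair} to
\[
\bb f=n^{-1}\bb X_j\,w_k(1-1_{\bb D_{k-m}}),
\]
which gives $\EE(\bb X_j\bb X_k)=O(n^2/K)$. For the $O(mn)$ pairs with
$\abs{j-k}<m$ we use $\abs{\bb X_j\bb X_k}\le n^2$. Altogether,
\[
\EE\Big(\sum_{k\in J}\bb X_k\Big)^2=O(n^4/K+mn^3)=O(n^4/K).
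\]
By the Cauchy--Schwarz inequality and Proposition \ref{prop:decomposition},
\[
\EE\,\big|\abs{S(\bb a)}-cn^2\big|=O\big(n^2/\sqrt K\big)=O\big(n^{2-1/44}\big).
\]
The last assertion of the theorem follows by Markov's inequality.
\end{proof}

\section{Lower bound}\label{sec:lower}

\subsection{}
As in \cite{Konieczny}, we arrange the entries in pairs with sum $n+1$. There the
pairs are taken in increasing or in random order. The order below does better than
the random one, and its sums can be counted directly.

\begin{proposition}\label{prop:lower}
Let $t=\floor{n/6}$. Some $a\in\Sym([n])$ satisfies
\[
\abs{S(a)}\ge\tfrac72\,t(3t+1)=\tfrac7{24}n^2+O(n).
\]
\end{proposition}

\begin{proof}
Put $q=n+1$ and
\[
(b_1,\dots,b_{3t})=(2t,\,2t-1,\dots,1,\ 2t+1,\,2t+2,\dots,3t).
\]
Since $q>6t$, the numbers $b_1,\,q-b_1,\,b_2,\,q-b_2,\dots,b_{3t},\,q-b_{3t}$ are
distinct. Let $a$ be any permutation of $[n]$ that begins with them, in this
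order. Then $p_{2j}=jq$ and $p_{2j-1}=(j-1)q+b_j$ for $j\in[3t]$, so $S(a)$
contains the following three families:
\begin{align}
p_{2j-1}-p_{2(j-1-l)}&=lq+b_j,
 && j\in[3t],\ 0\le l<j; \tag{A}\\
p_{2(j+l)}-p_{2j-1}&=lq+(q-b_j),
 && j\in[3t],\ 0\le l\le3t-j; \tag{B}\\
p_{2j-1}-p_{2i-1}&=(j-i)q+(b_j-b_i),
 && 2t<j\le3t,\ i\in[4t+1-j]. \tag{C}
\end{align}
We compare quotients and remainders on division by $q$. The remainders $b_j$ and
$q-b_j$ are all distinct, so (A) and (B) together give $3t(3t+1)$ different
numbers.

In (C) we have $i\le2t$, and the remainder is $b_j-b_i=i+j-2t-1\in[2t]$. The
quotient and remainder determine $j-i$ and $i+j$, so (C) consists of
$(t+1)+\dots+2t=t(3t+1)/2$ different numbers. None of them is in (B), where the
remainders exceed $3t$. Finally, the remainder in (C) equals $b_r$ with
$r=4t+2-i-j$, and the quotient $j-i$ is at least $r$ because $j\ge2t+1$. The
numbers in (A) with remainder $b_r$ have quotient less than $r$, so (C) is
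disjoint from (A) as well.
\end{proof}

\section{Upper bound}\label{sec:upper}

\subsection{}
The next proposition completes the proof of Theorem \ref{thm:max}.

\begin{proposition}\label{prop:upper}
Every $a\in\Sym([n])$ satisfies
$\abs{S(a)}\le\bra{\frac12+\frac1{18}\sin\frac92}n^2+O(n)$.
\end{proposition}

\begin{proof}
Let $\theta=9/(2N)$. For each $s\in S(a)$, write $1$ as the sum of the
non-negative numbers $\frac12(1+\cos\theta s)$ and $\frac12(1-\cos\theta s)$.
Since each such $s$ lies in $[N]$ and is also one of the $N$ differences
$p_k-p_j$ with $j<k$, we get
\begin{equation}\label{eq:upper}
\abs{S(a)}\le\sum_{s=1}^N\frac{1+\cos\theta s}2
+\sum_{0\le j<k\le n}\frac{1-\cos\theta(p_k-p_j)}2.
\end{equation}
Comparison with an integral shows that the first sum is
$\frac N2+\frac N9\sin\frac92+O(1)$. The second is at most
$\frac N2+\frac{n+1}4$, because
\[
n+1+2\sum_{0\le j<k\le n}\cos\theta(p_k-p_j)
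=\Big|\sum_{k=0}^ne^{i\theta p_k}\Big|^2\ge0.
\]
As $N=n^2/2+O(n)$, the claim follows.
\end{proof}

\section{Closing remarks}

\subsection{}
The exponent $1/44$ in \eqref{eq:main} has not been optimised. Much of the economy
of the proof comes from always summing over $s$. In particular, we neither need
nor recover the intermediate estimates of \cite{Konieczny} for the probability
that one prescribed integer is a consecutive sum.

\subsection{}
Konieczny asked whether $\max_a\abs{S(a)}/n^2$ converges, and to what value.
Theorem \ref{thm:max} narrows the possible range only slightly. The proof of
Proposition \ref{prop:upper} applies to any $n+1$ integers $p_0<\dots<p_n$ in
$[0,N]$ and never uses that their gaps are distinct. It would be interesting to
combine \eqref{eq:upper} with that information.

\end{document}
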